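\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
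\newcommand{\HH}[1]{H\underline{#1}}

\title{On the Balmer spectrum of ordinary cohomology for compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Balmer spectrum of the compact modules over the Eilenberg--Mac Lane $G$-spectrum of the constant Mackey functor, for every compact Lie group $G$ and with coefficients in $\F_p$, $\Q$ or $\Z$. For finite $G$ these modules are complexes of permutation modules, and the spectrum is known by work of Balmer--Gallauer and Dubey--G\'omez. In general the points come from the cohomology rings of Weyl groups of $p$-toral subgroups. The topology is governed by elementary abelian sections, by the Hausdorff topology on the space of subgroups and, integrally, by an explicit closed subspace of a product of projective lines. This classifies the thick tensor-ideals. Modulo $p$ we also classify the localizing tensor-ideals and prove the telescope conjecture.
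\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The thick tensor-ideals (tt-ideals) of a tensor triangulated category record which objects can be built from which others. By a theorem of Balmer \cite{Bal05} they are encoded in one topological space, the spectrum of prime ideals. Equivariant homotopy theory has two basic categories to which this applies: finite $G$-spectra, and their linearization, the compact modules over ordinary cohomology. The spectrum of the first was studied for finite groups by Strickland and Balmer--Sanders \cite{BS17}, and that case has been completed by Burklund--Hausmann--Levy--Meier \cite{BHLM}. For compact Lie groups it was studied by Barthel--Greenlees--Hausmann \cite{BGH}. This paper is about the second category.

Let $G$ be a compact Lie group and let $\HH R$ be the Eilenberg--Mac Lane $G$-spectrum of the constant Mackey functor. It represents the cohomology theory $X\mapsto H^*(X/G;R)$. We write $\D(G;R)$ for its category of modules and $\K(G;R)$ for the compact ones. For finite $G$, the category $\K(G;R)$ is the idempotent completion of the bounded homotopy category of permutation modules, see \cite{Fuh}. Its spectrum was computed over fields by Balmer--Gallauer \cite{BG25a}, who also treated profinite groups \cite{BG25b}, and integrally by Dubey--G\'omez \cite{DG}; see also \cite{GoM}. In positive dimension, Benson--Greenlees \cite{BeG} treated modules over the Borel cochains $C^*(BG)$, which see one stratum of the space described below. We know of no computation of $\Spc\K(G;R)$ itself for a group of positive dimension. For such groups the orbits are not self-dual, the description by permutation modules is lost, and the spectrum is no longer noetherian.

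We solve this problem for all compact Lie groups and $R=\F_p,\Q,\Z$. The guiding idea is that of \cite{BGH}: geometric fixed points see every prime, what they see is locally constant on the compact space of subgroups, and compactness then assembles objects with prescribed support. In \cite{BGH} local constancy comes from the fact that finite $G$-spectra are desuspensions of spaces. This is false for modules. Our replacement is a computation, Proposition~\ref{prop:frattini}: modulo $p$, passing to geometric fixed points under a torus does not change ordinary cohomology.

\subsection*{Statement of the results}
Let $p$ be a prime or $0$, and put $\F_0=\Q$. For $p>0$, a group is \emph{$p$-toral} if it is an extension of a finite $p$-group by a torus, and \emph{elementary} if it is an elementary abelian $p$-group. For $p=0$ both words mean a torus. Let $V(W)$ be the space of homogeneous primes of $H^*(BW;\F_p)$. For $E$ elementary, let $V^+(E)\subseteq V(E)$ consist of the primes which do not come from a proper subgroup.

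A \emph{triple} $(K,L,\fp)$ in $G$ consists of $p$-toral subgroups $K\trianglelefteq L$ with $L/K$ elementary and a point $\fp\in V^+(L/K)$. There is a modular fixed point functor $\psi^K$, which sends the module of a $G$-space $A$ to the chain complex $C_*(A^K;\F_p)$ with its Weyl group action. Each triple defines a prime ideal
\[
P_G(K,L,\fp)=\{X\in\K(G;\F_p)\mid H^*(B(L/K);\psi^KX)_\fp=0\}.
\]

\begin{theorem}[The underlying set]\label{thm:A}
Every prime ideal of $\K(G;\F_p)$ is of the form $P_G(K,L,\fp)$, for a triple which is unique up to conjugacy. Equivalently, there is a bijection
\[
\coprod_{(K)\ p\text{-toral}}V(W_GK)\ \cong\ \Spc\K(G;\F_p).
\]
The set $\Spc\K(G;\Z)$ is the disjoint union of these sets over all $p\ge0$.
\end{theorem}

In the next three theorems $p>0$. Let $Y(L)$ be the set of triples with middle entry $L$. It is the spectrum of the geometric fixed points $\Phi^L\HH{\F}_p$, and it is a noetherian space. If $L'\subseteq L$ is close to $L$ in the Hausdorff metric, there is a natural map $\pi\colon Y(L')\to Y(L)$. A subset $Z$ of the spectrum has slices $Z_L\subseteq Y(L)$. We call $Z$ \emph{admissible} if it is closed under specialization. We call it \emph{upper semi-continuous} if every closed subset $C$ of $Y(L)$ contained in $Z_L$ satisfies $\pi^{-1}C\subseteq Z_{L'}$ for $L'$ near $L$. We call it \emph{locally constant} if every $Z_L$ is closed and $Z_{L'}=\pi^{-1}Z_L$ for $L'$ near $L$.

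\begin{theorem}[Classification of tt-ideals]\label{thm:B}
Support is a bijection from the tt-ideals of $\K(G;\F_p)$ to the admissible upper semi-continuous subsets of the spectrum. A tt-ideal is finitely generated if and only if its support is locally constant.
\end{theorem}

To make this explicit one needs the inclusions between primes. They all take place inside elementary abelian sections, where they are known by \cite{BG25a}; see also Remark~\ref{rem:explicit}.

\begin{theorem}[Inclusions of primes]\label{thm:C}
There is an inclusion $P_G(K',L',\fp')\subseteq P_G(K,L,\fp)$ if and only if, after conjugating the first triple, $K\subseteq K'\subseteq L'\subseteq L$ and
\[
P_E(K'/K,L'/K,\fp')\subseteq P_E(1,E,\fp),\qquad E=L/K.
\]
\end{theorem}

\begin{theorem}[Localizing ideals]\label{thm:D}
The localizing tensor-ideals of $\D(G;\F_p)$ correspond bijectively to the subsets of $\Spc\K(G;\F_p)$. Every smashing ideal is generated by compact objects.
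\end{theorem}

Finally we turn to integral coefficients. For a torus $T$, let $\mathbb P_T$ be the space of homogeneous points of a product of projective lines over $\Z$, one for each non-trivial character $\chi$. The precise definition is in Section~\ref{sec:tori}.

\begin{theorem}[Integral coefficients]\label{thm:E}
Let $T$ be a maximal torus of $G$.
\begin{enumerate}
\item There is a closed embedding $\Spc\K(T;\Z)\to\mathbb P_T$. The $\chi$-coordinate of the triple $(K,L,\fp)$ is $[c_1(\chi):1]$, evaluated at $\fp$, if $\chi$ is trivial on $K$, and is $[1:0]$ otherwise.
\item The map
\[
\Spc\K(T;\Z)\ \sqcup\coprod_{p\,\mid\,[N_G(T):T]}\Spc\K(G;\F_p)\longrightarrow\Spc\K(G;\Z)
\]
is a closed surjection. A subset of the target is closed, is the support of a tt-ideal, or is the support of an object if and only if its preimage has the same property.
\end{enumerate}
\end{theorem}

The rational spectrum is the subspace of points of characteristic $0$. We do not classify the localizing ideals over $\Z$ or $\Q$.

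\begin{remark}
Besides \cite{BGH}, we borrow the following ideas. Modular fixed points, Koszul objects and twisted cohomology are due to Balmer--Gallauer \cite{BG25a} for finite groups, and the construction of the first from geometric fixed points is due to Fuhrmann \cite{Fuh}. For finite groups, Proposition~\ref{prop:strata} goes back to \cite{BCHNP} and Proposition~\ref{prop:frattini}(2) to S.~Kriz \cite{Kri}. Lemma~\ref{lem:rational} adapts computations of Holler--Kriz \cite{HK} and Hausmann--Schwede \cite{HS} for elementary abelian $2$-groups. The way finite generation is used in Section~\ref{sec:tori} follows Lau \cite{Lau}.
\end{remark}

\section{Recollections}

Subgroups are always closed, $R$ is one of $\Z$, $\Q$, $\F_p$, and $k=\F_p$ with $p\ge0$. We drop the coefficients from the notation when they are clear.

\subsection{Tensor triangular geometry}
Let $\K$ be a rigid tt-category. A prime $y$ is a specialization of $x$ if $y\subseteq x$, that is, if every support containing $x$ contains $y$. By \cite{Bal05}, the tt-ideals correspond to the Thomason subsets of $\Spc\K$. These are the unions of supports of objects, or equivalently the subsets which are closed under specialization and open in the constructible topology. The supports of objects are the closed constructible subsets. The constructible topology is compact Hausdorff. It follows that a map of spectra along which specializations lift is closed.

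We use the following theorem of Balmer \cite[Thm.~1.7]{Bal18}.
\begin{itemize}
\item[(T)] If a tt-functor between rigid tt-categories has a right adjoint $U$, then the image of the induced map on spectra is $\supp U(\mathbf 1)$.
\end{itemize}

Now let $\K$ consist of the compact objects in a rigidly-compactly generated category $\D$. A Thomason subset $Z$ has an idempotent triangle $e_Z\to\mathbf 1\to f_Z$. If $\{x\}=Z\setminus Z'$ with $Z,Z'$ Thomason, put $g_x=e_Z\otimes f_{Z'}$. Suppose every point is of this form. One says that $\D$ is \emph{stratified} if $\Supp X=\{x\mid g_x\otimes X\ne0\}$ induces a bijection between localizing tensor-ideals and subsets of $\Spc\K$. By \cite{BHS}, stratification passes to finite localizations and implies $\Supp(X\otimes Y)=\Supp X\cap\Supp Y$. If moreover the generizations of each point form a noetherian space, then every smashing ideal is generated by compact objects \cite[Thm.~9.11]{BHS}.

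\subsection{Subgroups}\label{ssec:subgroups}
Subgroups of $G$ satisfy the descending chain condition. We need three further facts.
\begin{itemize}
\item[(S1)] The space $\Sub(G)/G$ of conjugacy classes, with the Hausdorff topology, is compact. The classes of the subgroups in any neighbourhood of $L$ in $\Sub(L)$ form a neighbourhood of $(L)$ in $\Sub(G)/G$. If $M\subset L$ is proper, the subgroups of $L$ subconjugate in $L$ to $M$ stay away from $L$. See \cite[Sec.~4]{BGH}.
\item[(S2)] For $L,H\subseteq G$, the homomorphisms $c_g\colon L\to H$ given by conjugation with some $g\in G$ fall into finitely many $H$-conjugacy classes. This follows from \cite[App.~A]{BGH} and the finiteness of $N_G(L)/L\,C_G(L)$.
\item[(S3)] The maximal $p$-toral subgroups of $G$ are conjugate. For $p>0$ one of them is the preimage $N_p$ of a Sylow $p$-subgroup of $N_G(T)/T$, and for $p=0$ it is $N_0=T$. The Euler characteristic of $G/N_p$ is invertible in $k$. For $p>0$, every $p$-toral group is a limit of its finite $p$-subgroups. See \cite{JMO,Fes}.
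\end{itemize}
By (S1) and (S3), a subgroup which is not $p$-toral is not a limit of $p$-toral ones. So the space $\Sub_p(G)/G$ of classes of $p$-toral subgroups is compact. A statement holds \emph{for $L'$ near $L$} if it holds for all $p$-toral $L'$ in some neighbourhood of $L$ in $\Sub(L)$.

\subsection{Stable equivariant homotopy theory}
We work in the $\infty$-category of genuine $G$-spectra. General references are \cite{LMS} and \cite[Ch.~3]{Sch}. The geometric fixed point functors $\Phi^H$ are symmetric monoidal, preserve colimits, and are jointly conservative.
\begin{itemize}
\item[(E1)] A $G$-spectrum $X$ is connective if and only if every $\Phi^HX$ is. In that case $\pi_0\Phi^HX$ is the quotient of $\pi_0^HX$ by the transfers from proper subgroups.
\item[(E2)] We have $\Coind_H^GZ\simeq\Ind_H^G(S^{-\tau}\wedge Z)$, where $\tau$ is the tangent representation of $G/H$. Both functors preserve compact objects and satisfy the projection formula.
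\item[(E3)] An $L$-CW structure on $G/H$ gives $\res_L\Ind_H^GZ$ a finite filtration. Its layers are suspensions of the objects $\Ind_{L\cap g^{-1}Hg}^Lc_g^*Z$ with $g\in G$. This is also a filtration of modules if $Z$ is a module over the restriction of a $G$-ring spectrum.
\item[(E4)] For $M\subseteq L$ of finite index there is a norm $N$ from $M$-spectra to $L$-spectra. It is symmetric monoidal and preserves sifted colimits, and there is a symmetric monoidal natural equivalence
\[
\Phi^HNX\simeq\bigwedge_{HgM\,\in\, H\backslash L/M}\Phi^{M\cap g^{-1}Hg}X.
\]
\end{itemize}
For (E4), the indexed smash product of based spaces has all these properties and takes representation spheres to representation spheres. It therefore extends to spectra, together with the displayed equivalence, by the universal property of \cite[App.~C]{GM} in the form of \cite[Lem.~4.1]{BH}.

\subsection{Ordinary cohomology}
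Let $b_G=F(EG_+,HR)$ be the Borel spectrum, so that $\pi_*^Hb_G=H^{-*}(BH;R)$. Its connective cover is the commutative ring $\HH R=\HH R_G$. We have $\pi_*^H\HH R=R$, concentrated in degree $0$. The transfer from $M$ to $H$ is multiplication by the Euler characteristic of $H/M$.

Let $A$ be a connective commutative $G$-ring spectrum, with underlying ring spectrum $A^e$. Ring maps from $A$ to $\HH R$ are the same as ring maps to $b_G$, hence the same as equivariant ring maps $A^e\to HR$. This gives:
\begin{equation}\label{eq:unique}
\text{if $\pi_0A^e$ is $R$ or $\Z$, the space of ring maps $A\to\HH R_G$ is contractible.}
\end{equation}
In particular a homomorphism $\varphi\colon G'\to G$ gives a ring map $\varphi^*\HH R_G\to\HH R_{G'}$, and so a tt-functor $\varphi^*\colon\D(G)\to\D(G')$. For $N$ normal in $G$ we have $(\HH R_G)^N\simeq\HH R_{G/N}$, as one sees on homotopy groups. By the projection formula, inflation $\D(G/N)\to\D(G)$ is therefore fully faithful. We write $G/H_+$ also for the free module $G/H_+\wedge\HH R$.

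Let $V$ be a complex representation of dimension $n$. By (E1) the spectrum $S^{2n-V}$ is connective, so the Thom class $S^{2n-V}\to b_G$ lifts uniquely to
\[
u_V\colon S^{2n-V}\to\HH R.
\]
These classes are compatible with pullback, and $u_V$ is a unit if $V$ is trivial. Let $a_V\colon S^0\to S^V$ be the inclusion. For a character $\chi$ we have $a_\chi=c_1(\chi)u_\chi$ in Borel cohomology.

\subsection{Elementary groups}
Let $E$ be elementary. The perfect complexes over $k$ with an action of $E$ form a tt-category with spectrum $V(E)$. The prime attached to $\fp$ consists of the $Y$ with $H^*(BE;Y)_\fp=0$. This is \cite{BCR} for $p>0$ and \cite{DSta} for $p=0$. Note that $\fp\in V^+(E)$ if and only if $c_1(\chi)\notin\fp$ for every non-trivial character $\chi$.

We use the main theorem of \cite{BG25a} only for these groups, translated into our setting by \cite{Fuh}.

\begin{theorem}[Balmer--Gallauer]\label{thm:BG}
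Let $p>0$ and let $E$ be an elementary abelian $p$-group. The primes $P_E(K,L,\fp)$ are distinct and exhaust $\Spc\K(E;\F_p)$. This space is noetherian, and $\D(E;\F_p)$ is stratified.
\end{theorem}

\section{Geometric fixed points and prime ideals}

In this section we determine the spectrum as a set. We first reduce to the rings $\Phi^L\HH R$, and then compute these.

\subsection{Reduction to geometric fixed points}
The functor $\Phi^L$, from $\D(L)$ to modules over $\Phi^L\HH R$, is the finite localization which kills the orbits $L/M_+$ with $M$ proper. Let $Y(L)$ be the spectrum of the compact $\Phi^L\HH R$-modules. It is the subspace of $\Spc\K(L)$ of the primes containing all these orbits. For $H\subseteq G$ and $x\in\Spc\K(H)$ we write $[x]$ for the image of $x$ in $\Spc\K(G)$. By (S2), the group $N_G(L)$ acts on $Y(L)$ through a finite quotient.

The following lemma is the analogue of the going-up property in \cite[Sec.~6]{BGH}.

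\begin{lemma}\label{lem:up}
Let $x\in\Spc\K(H)$ and $y\in Y(L)$, and suppose that $[y]$ is a specialization of $[x]$. Then there is a conjugation $c_g\colon L\to H$ which takes $y$ to a specialization of $x$.
\end{lemma}

\begin{proof}
By (S2), the images of $y$ under such conjugations form a finite set $y_1,\dots,y_m$, possibly empty. Suppose that none is a specialization of $x$. Choose $Z_i\in\K(H)$ whose support contains $x$ but not $y_i$. Let $Z$ be their tensor product. The ring object $A=Z\otimes DZ$ has the same support as $Z$. Put $X=\Coind_H^GA$.

The counit $\res_HX\to A$ is a ring map and $A$ is non-zero at $x$. Hence $[x]\in\supp X$. On the other hand, by (E2) and (E3), the module $\Phi^LX$ is finitely built from the modules $\Phi^Lc_g^*(S^{-\tau}\wedge A)$ with $gLg^{-1}\subseteq H$, since the other layers are induced from proper subgroups of $L$. None of these has $y$ in its support. So $[y]\notin\supp X$, a contradiction.
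\end{proof}

\begin{prop}\label{prop:strata}
The map $\coprod_{(L)}Y(L)/N_G(L)\to\Spc\K(G)$ is bijective. For every $H\subseteq G$, the map $\Spc\K(H)\to\Spc\K(G)$ is closed, with image $\supp(G/H_+)$.
\end{prop}

\begin{proof}
The image is given by (T), since $\Coind_H^G\mathbf 1$ is the dual of $G/H_+$. Let $P$ be a prime of $\K(G)$, and choose $L$ minimal with $G/L_+\notin P$. Then $P=[y]$ for a prime $y$ of $\K(L)$. If $L/M_+\notin y$ for a proper subgroup $M$, then $y$ comes from $M$. So does $P$, contradicting minimality. Hence $y\in Y(L)$, which proves surjectivity. Lemma~\ref{lem:up} now says that specializations lift along $\Spc\K(H)\to\Spc\K(G)$, so this map is closed.

Suppose that $[x]=[y]$ with $x\in Y(H)$ and $y\in Y(L)$. By Lemma~\ref{lem:up}, each of $H$ and $L$ is subconjugate to the other, so we may assume $H=L$. The lemma also gives $g,g'\in N_G(L)$ with $gy\subseteq x$ and $g'x\subseteq y$. Then $gg'x\subseteq gy\subseteq x$. Since $gg'$ acts with finite order, these inclusions are equalities.
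\end{proof}

\subsection{Modular fixed points}
We now take coefficients in $k=\F_p$, with $p\ge0$.

\begin{lemma}\label{lem:pizero}
The ring $\Phi^K\HH k$ is connective with $\pi_0=k$ if $K$ is $p$-toral, and it is zero otherwise.
\end{lemma}

\begin{proof}
By (E1), its $\pi_0$ is the quotient of $k$ by the Euler characteristics of the spaces $K/M$ with $M$ proper. If $K$ is not $p$-toral, one of these is a unit by (S3). If $K$ is $p$-toral, a finite $K$-complex and its fixed set have the same Euler characteristic in $k$, and $(K/M)^K$ is empty.
\end{proof}

Let $K$ be $p$-toral and regard $\Phi^K\HH k$ as a $W_GK$-spectrum. By \eqref{eq:unique} it has a unique ring map to $\HH k_{W_GK}$. We define the \emph{modular fixed points}
\[
\Psi^K\colon\D(G)\to\D(W_GK),\qquad\Psi^KX=\Phi^KX\otimes_{\Phi^K\HH k}\HH k_{W_GK}.
\]
We write $\psi^KX$ for the underlying complex of $\Psi^KX$, with its action of $W_GK$. Both are tt-functors, and the primes $P_G(K,L,\fp)$ of the introduction are now defined.

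Geometric fixed points are transitive and commute with pullback along homomorphisms. By the uniqueness in \eqref{eq:unique}, the same holds for modular fixed points. On spectra this has two consequences.
\begin{itemize}
\item[(M1)] For $\varphi\colon G'\to G$, the functor $\varphi^*$ induces the map
\[
P_{G'}(K,L,\fp)\mapsto P_G(\varphi K,\varphi L,\varphi_*\fp).
\]
\item[(M2)] If $N$ is normal in $G$ and $p$-toral, then $\Psi^N$ induces the map
\[
P_{G/N}(K/N,L/N,\fp)\mapsto P_G(K,L,\fp).
\]
\end{itemize}
In (M1), $\varphi_*\fp$ lies in $V^+(\varphi L/\varphi K)$ because $L/K\to\varphi L/\varphi K$ is surjective.

The prime $P_L(K,L,\fp)$ lies in $Y(L)$. Indeed, let $M\subset L$ be proper. Then $\psi^K(L/M_+)$ is zero unless $K\subseteq M$. In that case it is induced from the proper subgroup $M/K$ of $L/K$, and so vanishes at $\fp$.

\subsection{The fixed points in positive characteristic}
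Let $p>0$ and let $L$ be $p$-toral with identity component $L_0$. Let $F$ be the preimage in $L$ of the Frattini subgroup of $L/L_0$. Then $L/F$ is the largest elementary quotient of $L$.

\begin{prop}\label{prop:frattini}
Inflation induces equivalences of commutative rings
\begin{enumerate}
\item $\HH k_{L/L_0}\simeq\Phi^{L_0}\HH k_L$ in $L/L_0$-spectra, and
\item $\Phi^{L/F}\HH k_{L/F}\simeq\Phi^L\HH k_L$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is proved in the appendix. It reduces (2) to the case where $L$ is finite. A subgroup of $L$ is then proper if and only if its image in $L/F$ is proper. So if $\mathcal P_L$ denotes the family of proper subgroups, $\widetilde E\mathcal P_L$ is inflated from $\widetilde E\mathcal P_{L/F}$. The projection formula gives
\[
(\widetilde E\mathcal P_L\wedge\HH k_L)^L\simeq(\widetilde E\mathcal P_{L/F}\wedge(\HH k_L)^F)^{L/F}\simeq\Phi^{L/F}\HH k_{L/F}.\qedhere
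\]
\end{proof}

\begin{cor}\label{cor:YL}
For $p>0$ and $L$ $p$-toral, the primes $P_L(K,L,\fp)$ are distinct and exhaust $Y(L)$. The space $Y(L)$ is noetherian, and the category of $\Phi^L\HH k$-modules is stratified.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:frattini}, inflation identifies this category with a finite localization of $\D(L/F)$, and induces a homeomorphism $Y(L)\to Y(L/F)$. Every $K$ with $L/K$ elementary contains $F$. Now apply (M1), Theorem~\ref{thm:BG} and Proposition~\ref{prop:strata}.
\end{proof}

\subsection{The fixed points in characteristic zero}
Let $T$ be a torus. For $B\subseteq T$ and a representation $V=\chi_1\oplus\dots\oplus\chi_n$ of $T$, put $h_B(V)=\pi_*^B(S^V\wedge\HH\Q)$.

\begin{lemma}\label{lem:rational}
The group $h_T(V)$ is concentrated in even degrees and injects into $\pi_*^T(S^V\wedge b_T)=H^{-*}(BT;\Q)u_V$. It is spanned by the products $\prod_{i\in I}a_{\chi_i}\prod_{i\notin I}u_{\chi_i}$.
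\end{lemma}

\begin{proof}
We induct on $n$, for all tori at once. The case $n=0$ is clear. Consider $V\oplus\chi$. If $\chi$ is trivial then $u_\chi$ is a unit and we are done. Otherwise let $B=\ker\chi$. By a transfer argument, $h_B(V)$ is the group of $B/B_0$-invariants in $h_{B_0}(V)$. The action extends to the connected group $T/B_0$, so $h_B(V)=h_{B_0}(V)$.

The cofibre sequence $S^{-\chi}\to S^0\to D(T/B_+)$ gives a long exact sequence
\[
\cdots\to h_T(V)\xrightarrow{a_\chi}h_T(V\oplus\chi)\xrightarrow{\res}h_B(V\oplus\chi)=u_\chi\cdot h_B(V)\to\cdots.
\]
By induction the outer terms are even, so the sequence is short exact and the middle term is even. The products divisible by $a_\chi$ span the kernel of restriction, and those divisible by $u_\chi$ map onto a spanning set of the quotient. Finally, the sequence maps to the corresponding short exact sequence for $b_T$. This map is injective on the outer terms, hence on the middle one.
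\end{proof}

\begin{prop}\label{prop:YT}
For $p=0$, the primes $P_T(K,T,\fp)$ are distinct and exhaust $Y(T)$.
\end{prop}

\begin{proof}
Let $A=\Phi^T\HH\Q$. It is the filtered colimit of the rings
\[
A_\Sigma=(\HH\Q[a_\chi^{-1}\mid\chi\in\Sigma])^T,
\]
where $\Sigma$ runs through the finite sets of non-trivial characters. By Lemma~\ref{lem:rational}, $\pi_*A_\Sigma$ is the subring of the fraction field of $H^*(BT;\Q)$ generated by the elements $t_\chi=u_\chi/a_\chi=1/c_1(\chi)$ with $\chi\in\Sigma$. These have homological degree $2$.

We first show that a prime $P$ of compact $A$-modules is determined by the homogeneous prime $\fq=\{f\mid\cone(f)\notin P\}$ of $\pi_*A$. Every compact module is extended from some $A_\Sigma$, so it suffices to prove this for $A_\Sigma$. If $t_\chi\notin\fq$ for some $\chi\in\Sigma$, we may invert $t_\chi$. We then apply Mathew's theorem \cite[Sec.~5]{Mat}: for a rational $E_\infty$-ring with noetherian homotopy and a unit in degree $2$, the thick subcategories of compact modules are classified by supports in the spectrum of $\pi_0$.

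If all $t_\chi$ lie in $\fq$, then $P$ does not contain $C=\bigotimes_{\chi\in\Sigma}\cone(t_\chi)$. The homotopy of $C$ is finite-dimensional, so $C$ is finitely built from $\Q=\pi_0A_\Sigma$. Let $M\neq0$ be compact. Since $A_\Sigma$ is connective, $M\otimes_{A_\Sigma}\Q$ is a non-zero sum of shifts of $\Q$. So $C$ lies in the localizing subcategory generated by $M$, and hence in the thick one. Thus $M\notin P$, and $P=0$ is unique.

It remains to list the homogeneous primes $\fq$ of $\pi_*A$; compare \cite{PS}. We have the relations
\[
n\,t_{n\chi}=t_\chi,\qquad t_\chi t_{\chi'}=t_{\chi+\chi'}(t_\chi+t_{\chi'}),
\]
whenever all the characters involved are non-trivial. So $0$ and the $\chi$ with $t_\chi\notin\fq$ form a saturated subgroup of the character lattice. It is the character lattice of $T/K$ for a subtorus $K$. On this lattice, $\chi\mapsto1/t_\chi$ is an additive injection into the graded residue field of $\fq$. It defines a point $\fp\in V^+(T/K)$. Since the $t_\chi$ generate $\pi_*A$, the primes $\fq$ correspond bijectively to the pairs $(K,\fp)$.

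The functor $\psi^K$ takes $t_\chi$ to $1/c_1(\chi)$ if $\chi$ is trivial on $K$, and to $0$ otherwise. Therefore $P_T(K,T,\fp)$ lies over the prime which cor\-res\-ponds to $(K,\fp)$.
\end{proof}

\subsection{The underlying set}

\begin{lemma}\label{lem:fibres}
For $p>0$, the map $\Spc\K(G;\F_p)\to\Spc\K(G;\Z)$ is a closed embedding with image $\supp\cone(p)$. The complement of all these images is $\Spc\K(G;\Q)$.
\end{lemma}

\begin{proof}
We have $\HH\F_p=\cone(p)$, so the forgetful functor $U$ preserves compact objects. The image is then given by (T). Let $X\in\K(G;\F_p)$ and $A=X\otimes DX$. The base change $\F_p\otimes_\Z UA$ is an extension of $A$ by $\Sigma A$, and it has a ring map to $A$. So its support is $\supp X$. Thus every basic closed set is a preimage, and the map is an embedding. The last assertion holds because $\D(G;\Q)$ is the finite localization which kills the objects $\cone(p)$.
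\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The description by triples follows from Proposition~\ref{prop:strata}, Lemma~\ref{lem:pizero}, Corollary~\ref{cor:YL} and Proposition~\ref{prop:YT}. Now fix $K$ and put $W=W_GK$. The triples with first entry $K$ are the pairs $(E,\fp)$ with $E\subseteq W$ elementary and $\fp\in V^+(E)$. Their $W$-conjugacy classes are the points of $V(W)$. For $p>0$ this is Quillen's stratification theorem \cite{Qui}. For $p=0$ it holds because $H^*(BW;\Q)$ is the ring of Weyl invariants for a maximal torus. The integral statement is Lemma~\ref{lem:fibres}.
\end{proof}

\section{Supports of compact modules are locally constant}

Until the end of Section~\ref{sec:inclusions} we take $k=\F_p$ with $p>0$. For a subset $Z\subseteq\Spc\K(G)$, let $Z_L\subseteq Y(L)$ be its preimage.

Let $L'\subseteq L$ be $p$-toral groups with $L'L_0=L$. This holds for $L'$ near $L$ by (S1), since $L$ has only finitely many open subgroups. The surjections $L'\to L/L_0\leftarrow L$ induce maps $Y(L')\to Y(L/L_0)\leftarrow Y(L)$. The second is a homeomorphism by Proposition~\ref{prop:frattini}. We obtain a continuous map
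\[
\pi\colon Y(L')\to Y(L),\qquad(K',L',\fp)\mapsto(K'L_0,L,\bar\fp),
\]
where $\bar\fp$ is the image of $\fp$ in $V(L/K'L_0)$. It is surjective: given $K$, take $K'=K\cap L'$.

\begin{prop}\label{prop:constant}
Let $X\in\K(G)$ and let $L$ be $p$-toral. Then $(\supp X)_{L'}=\pi^{-1}((\supp X)_L)$ for $L'$ near $L$.
\end{prop}

\begin{proof}
We may restrict to $L$ and assume $G=L$. On $L$-spectra, $\Phi^{L_0}$ is the finite localization which kills the orbits $L/M_+$ with $L_0\not\subseteq M$. By Proposition~\ref{prop:frattini}(1), no extension of scalars is needed to pass from $\Phi^{L_0}$ to $\Psi^{L_0}$. Hence $\Psi^{L_0}\colon\D(L)\to\D(L/L_0)$ is the finite localization which kills the same orbits, and inflation is a section of it.

Let $X'$ be the inflation of $\Psi^{L_0}X$. The compact objects $X$ and $X'$ become isomorphic in this localization. So they are connected in $\K(L)$ by a roof $X\leftarrow X''\to X'$ whose cones lie in the thick subcategory generated by finitely many orbits $L/M_{1+},\dots,L/M_{m+}$, with all $M_i$ proper.

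By (S1), a subgroup $L'$ near $L$ is not subconjugate to any $M_i$. Then $\Phi^{L'}$ kills both cones, and $\Phi^{L'}X\simeq\Phi^{L'}X'$. Since $X'$ is inflated from $L/L_0$, the slice $(\supp X)_{L'}$ is the preimage of $\supp\Psi^{L_0}X$ under $Y(L')\to Y(L/L_0)$. This includes the case $L'=L$, and the claim follows.
\end{proof}

\begin{cor}
Let $X,X'\in\K(G)$. Then $X$ lies in the tt-ideal generated by $X'$ if and only if this holds after restriction to every finite $p$-subgroup of $G$.
\end{cor}

\begin{proof}
One direction is clear. For the other, let $L$ be $p$-toral. By (S3) and Proposition~\ref{prop:constant} there is a finite $p$-subgroup $L'$ at which the slices of both supports are pulled back from $L$. Since $\pi$ is surjective, the inclusion of slices at $L'$ implies the inclusion at $L$.
\end{proof}

\section{The Balmer topology and classification of ideals}

We show that the topology is determined by the specialization order, by the spaces $Y(L)$, and by the Hausdorff topology on subgroups. The specialization order is computed in the next section.

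\begin{definition}
A subset $Z\subseteq\Spc\K(G)$ is
\begin{enumerate}
\item \emph{admissible} if it is closed under specialization;
\item \emph{upper semi-continuous} if, for every $p$-toral $L$ and every closed $C\subseteq Y(L)$ contained in $Z_L$, we have $\pi^{-1}C\subseteq Z_{L'}$ for $L'$ near $L$;
\item \emph{locally constant} if, for every $p$-toral $L$, the slice $Z_L$ is closed and $Z_{L'}=\pi^{-1}Z_L$ for $L'$ near $L$.
\end{enumerate}
\end{definition}

Note that (3) implies (2). The next proof follows the compactness argument of \cite[Sec.~5]{BGH}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Balmer's classification we must identify the unions of supports, and the supports of single objects.

The support of an object is admissible, and it is locally constant by Proposition~\ref{prop:constant}. Let $Z$ be a union of supports, and let $C\subseteq Z_L$ be closed in $Y(L)$. As $Y(L)$ is noetherian, $C$ has finitely many generic points. Taking a finite sum, we find $X$ with $\supp X\subseteq Z$ and $C\subseteq(\supp X)_L$. Then $\pi^{-1}C\subseteq(\supp X)_{L'}\subseteq Z_{L'}$ for $L'$ near $L$. So $Z$ is admissible and upper semi-continuous.

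Conversely, let $Z$ have these two properties and let $x\in Z$. The objects whose support contains $x$ are closed under tensor products, and the intersection of their supports is $\overline{\{x\}}$. Fix a $p$-toral $L$. Since $Y(L)$ is noetherian, one of these objects, say $X_L$, satisfies
\[
(\supp X_L)_L=(\overline{\{x\}})_L.
\]
This closed set lies in $Z_L$ by admissibility. By Proposition~\ref{prop:constant} and upper semi-continuity, $(\supp X_L)_{L'}\subseteq Z_{L'}$ for all $(L')$ in a neighbourhood $U_L$ of $(L)$. Finitely many of these neighbourhoods, say $U_{L_1},\dots,U_{L_m}$, cover $\Sub_p(G)/G$. Then $X=X_{L_1}\otimes\dots\otimes X_{L_m}$ satisfies $x\in\supp X\subseteq Z$. Hence $Z$ is a union of supports.

Suppose in addition that $Z$ is locally constant. For each $L$, the closed set $Z_L$ has finitely many generic points. So there is an object $X^L$ with $\supp X^L\subseteq Z$ and $(\supp X^L)_L=Z_L$. Both subsets are locally constant, so their slices agree on a neighbourhood of $(L)$. By compactness again, a finite sum of the $X^L$ has support $Z$.
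\end{proof}

We now pass to arbitrary modules.

\begin{theorem}\label{thm:strat}
The category $\D(G;\F_p)$ is stratified.
\end{theorem}

\begin{proof}
For $X\in\D(G)$, let $S(X)$ be the subset of the spectrum whose slice at $L$ is $\Supp\Phi^LX$. This is well defined because these slices are compatible with conjugation. By Lemma~\ref{lem:pizero} and Corollary~\ref{cor:YL}, the set $S(X)$ is empty only for $X=0$, and $S(X\otimes X')=S(X)\cap S(X')$.

Let $x$ come from $Y(L)$, and let $B$ be the union of the sets $\supp(G/M_+)$ with $M\subset L$ proper. Put $Z=\overline{\{x\}}\cup B$ and $Z'=Z\setminus\{x\}$. Both sets are admissible. Their slices are empty at subgroups not subconjugate to $L$, and are everything at proper subgroups of $L$. So both are upper semi-continuous, hence Thomason, and $g_x=e_Z\otimes f_{Z'}$ is defined. Geometric fixed points take these idempotents to the idempotents of the corresponding slices. Therefore $S(g_x)=\{x\}$. It follows that $S(X)=\Supp X$, and that every subset is the support of a sum of objects $g_x$.

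It remains to show that $X$ lies in the localizing ideal $\mathcal L$ generated by $X'$ whenever $S(X)\subseteq S(X')$. We prove that $G/L_+\otimes X\in\mathcal L$ by induction on $L$; the case $L=G$ is the claim. By induction, $\mathcal L$ contains $\Ind_L^G(E\mathcal P_{L+}\wedge\res_LX)$, which is built from the objects $G/M_+\otimes X$ with $M\subset L$ proper. So it suffices to show that $\mathcal L$ contains $\Ind_L^G(\widetilde E\mathcal P_L\wedge\res_LX)$.

This object is zero if $L$ is not $p$-toral. Otherwise, Corollary~\ref{cor:YL} shows that $\widetilde E\mathcal P_L\wedge\res_LX$ lies in the localizing ideal of $\D(L)$ generated by $\res_LX'$. By the projection formula, $\Ind_L^G$ maps that ideal into $\mathcal L$.
\end{proof}

\section{Inclusions of prime ideals}\label{sec:inclusions}

For finite $G$-spectra, Smith theory gives inclusions of primes along all $p$-toral extensions. For modules there are far fewer, because there exist compact modules which violate Smith theory. We construct them as norms of cones of Thom classes.

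\begin{prop}\label{prop:koszul}
Let $L$ be $p$-toral, let $K$ be an open normal subgroup, and let $K'$ be a $p$-toral subgroup with $K\not\subseteq K'$. There is an object $Z\in\K(L)$ such that $\psi^{K'}Z\simeq0$, while the unit is an $L/K$-equivariant retract of $\psi^KZ$.
\end{prop}

\begin{proof}
We first find an open subgroup $M\subseteq L$ and a complex representation $V$ of $M$ on which $M\cap K'$ acts trivially and $M\cap K$ does not.
\begin{itemize}
\item If $L_0\not\subseteq K'$, take $M=L_0$, and let $V$ be a non-trivial character which is trivial on $K'\cap L_0$. Here $M\cap K=L_0$.
\item If $L_0\subseteq K'$, take $M=N_L(K')$, and let $V$ be the regular representation of $M/K'$. Normalizers grow in the finite $p$-group $K'K/L_0$, so $K'(K\cap M)=N_{K'K}(K')$ is larger than $K'$. Thus $M\cap K\not\subseteq K'$.
\end{itemize}

Let $n=\dim_{\mathbb C}V$, and let $X\in\K(M)$ be the cone of $u_V\colon S^{2n-V}\wedge\HH k\to\HH k$. It comes with a map $\mathbf 1\to X$. For $H\subseteq M$ $p$-toral, $\psi^H(u_V)$ is a map
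\[
k[2n-\dim_{\mathbb R}V^H]\to k.
\]
If $H$ acts trivially on $V$, this is an equivalence and $\psi^HX\simeq0$. Otherwise the source lies in positive degree. Then $\psi^HX$ is connective, and $\mathbf 1\to X$ induces an isomorphism on $H_0$.

Let $N$ be the norm from $M$ to $L$. By (E1) and (E4), the ring $N\HH k_M$ is connective, and its underlying $\pi_0$ is $\F_p\otimes\dots\otimes\F_p=\F_p$. So \eqref{eq:unique} provides a ring map $N\HH k_M\to\HH k_L$. Put
\[
Z=\HH k_L\otimes_{N\HH k_M}NX.
\]
The norm preserves sifted colimits, hence relative tensor products. So $X\mapsto Z$ is a symmetric monoidal functor. In particular $Z$ is dualizable, hence compact, and it receives a map from the unit.

Let $H\subseteq L$ be $p$-toral. The groups $M\cap g^{-1}Hg$ are open in $g^{-1}Hg$, so they are $p$-toral. By (E4) and Lemma~\ref{lem:pizero}, the ring $\Phi^HN\HH k_M$ is connective with $\pi_0=\F_p$. It therefore has only one ring map to $k$, which is the tensor product of the augmentations of its factors. We conclude from (E4) that, on underlying complexes,
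\[
\psi^HZ\simeq\bigotimes_{HgM}\psi^{M\cap g^{-1}Hg}X.
\]
For $H=K'$, the factor with $g=1$ vanishes. For $H=K$, every factor is $\psi^{M\cap K}X$, since $K$ is normal. So $\psi^KZ$ is connective, and $k\to\psi^KZ$ is an isomorphism on $H_0$. The truncation $\psi^KZ\to H_0(\psi^KZ)$ is the required equivariant retraction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The condition is sufficient, because the map on spectra induced by $\Psi^K\circ\res_L$ preserves inclusions and is described by (M1) and (M2).

Conversely, suppose that there is an inclusion. By Lemma~\ref{lem:up} we may conjugate the first triple so that $L'\subseteq L$ and $P_L(K',L',\fp')\subseteq P_L(K,L,\fp)$. If $K\not\subseteq K'$, the object of Proposition~\ref{prop:koszul} lies in the first of these primes and not in the second. Hence $K\subseteq K'$. Now apply the map on spectra induced by inflation along $L\to E=L/K$. By (M1) it gives the stated inclusion in $\Spc\K(E)$.
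\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The first statement is Theorem~\ref{thm:strat}. For the second we must show that the generizations of a point $P_G(K',L',\fp')$ form a noetherian space. By Theorem~\ref{thm:C}, each of them is given by a triple $(K,L,\fp)$ with $K$ open in $K'$. There are finitely many such $K$. For each of them, $W_GK$ has finitely many conjugacy classes of elementary abelian $p$-subgroups \cite{Qui}. So the generizations lie in the union of the images of finitely many noetherian spaces $V(L/K)$.
\end{proof}

\section{Tori and integral coefficients}\label{sec:tori}

In this section $R=\Z$. Let $T$ be a torus and let $S$ be the polynomial ring over $\Z$ on symbols $a_\chi,u_\chi$, one pair for each non-trivial character $\chi$. We grade $S$ by the free abelian group on these characters together with $\Z$, giving $a_\chi$ degree $(\chi,0)$ and $u_\chi$ degree $(\chi,2)$. Let $\mathbb P_T$ be the space of homogeneous primes of $S$ which, for every $\chi$, omit at least one of $a_\chi$ and $u_\chi$. For a finite set $\Sigma$ of characters, define $S_\Sigma$ and $\mathbb P_\Sigma$ in the same way. Then $\mathbb P_T$ is the inverse limit of the spaces $\mathbb P_\Sigma$.

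A homogeneous element $f\in S$ of degree $(V,n)$ defines a map $\Sigma^n\HH\Z\to S^V\wedge\HH\Z$. The symmetry of $S^\chi\wedge S^\chi$ is homotopic to the identity, so no signs intervene. By \cite{Bal10,DSte} there is a continuous comparison map $\rho$, which sends a prime $P$ to the homogeneous prime generated by the $f$ with $\cone(f)\notin P$. Inverting the homogeneous elements outside a prime $\fq$ gives a tt-category, whose graded morphism groups are the localizations at $\fq$ and whose spectrum consists of the $P$ with $\rho(P)\subseteq\fq$.

\begin{lemma}\label{lem:inj}
The map $\rho$ takes values in $\mathbb P_T$, is given by the formula of Theorem~\ref{thm:E}(1), and is injective.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:A}, a prime is given by a characteristic $p\ge0$ and a triple $(K,L,\fp)$. If $\chi$ is non-trivial on $K$, then $\psi^K(a_\chi)$ is an equivalence, and $\psi^K(u_\chi)\in H^{-2}(B(L/K))=0$. If $\chi$ is trivial on $K$, then $\psi^K(u_\chi)$ is the Thom isomorphism and $\psi^K(a_\chi)=c_1(\chi)\psi^K(u_\chi)$. This proves the first two claims.

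The image point $\fq$ determines $p$. It determines $K$, since $u_\chi\notin\fq$ if and only if $\chi$ is trivial on $K$. It determines $L$, since $a_\chi\in\fq$ if and only if $\chi$ is trivial on $L$; here we use $\fp\in V^+(L/K)$. Finally, it determines the intersection of $\fp$ with the subring of $H^*(B(L/K);\F_p)$ generated by first Chern classes. This subring contains a power of every homogeneous element, so $\fp$ is determined.
\end{proof}

For $B\subseteq T$, $X\in\K(B)$ and a finite set $\Sigma$, consider the graded $S_\Sigma$-module
\[
M_B^\Sigma(X)=\bigoplus_{V\in\mathbb N^\Sigma}\pi_*^B(S^V\wedge X).
\]

\begin{lemma}\label{lem:fg}
The module $M_B^\Sigma(X)$ is finitely generated.
\end{lemma}

\begin{proof}
We induct on $B$, and for fixed $B$ on $\Sigma$. The ring $S_\Sigma$ is noetherian, so the objects $X$ for which the claim holds form a thick subcategory. The duals $D(B/C_+)$ generate $\K(B)$ as a thick subcategory, and $M_B^\Sigma(D(B/C_+))=M_C^\Sigma(\mathbf 1)$. By induction it therefore suffices to treat $M=M_B^\Sigma(\mathbf 1)$.

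If every $\chi\in\Sigma$ is trivial on $B$, then $M$ is the polynomial ring on the $u_\chi$. Otherwise choose $\chi\in\Sigma$ non-trivial on $B$, and consider $M/a_\chi M$. The part in the degrees $V$ which involve $\chi$ is a submodule. It embeds in $M_B^\Sigma(DS(\chi)_+)$, where $S(\chi)$ is the unit sphere. This module is finitely generated, because $S(\chi)$ has only proper isotropy groups. The quotient by this submodule is $M_B^{\Sigma\setminus\{\chi\}}(\mathbf 1)$, which is finitely generated by induction. So $M/a_\chi M$ is finitely generated. Since $M$ is non-negatively graded by the multiplicity of $\chi$, so is $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
(1) By Lemma~\ref{lem:inj}, it suffices to show that $\rho(\supp X)$ is closed for every $X\in\K(T)$. Put $A=X\otimes DX$, and let $\rho_\Sigma$ be the composite of $\rho$ with the projection to $\mathbb P_\Sigma$. We claim that $\rho_\Sigma(\supp X)$ is the support of the module $M_T^\Sigma(A)$. This support is closed by Lemma~\ref{lem:fg}.

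Let $\fq\in\mathbb P_\Sigma$. For each $\chi\in\Sigma$, one of $a_\chi,u_\chi$ is inverted at $\fq$. So $M_T^\Sigma(-)_\fq$ computes the graded maps out of the unit in the category localized at $\fq$. If $M_T^\Sigma(A)_\fq=0$, then $X$ vanishes in that category and $\fq\notin\rho_\Sigma(\supp X)$.

Otherwise choose homogeneous generators $f_1,\dots,f_m$ of $\fq$, and put $C=\bigotimes_i\cone(f_i)$. The cokernel of $f_i$ on $M_T^\Sigma(X')_\fq$ embeds in $M_T^\Sigma(X'\otimes\cone(f_i))_\fq$. By Lemma~\ref{lem:fg} and Nakayama's lemma, applied $m$ times, $M_T^\Sigma(A\otimes C)_\fq\ne0$. So the support of $A\otimes C$ in the localized category contains a prime $P$. Then $\rho_\Sigma(P)$ is contained in $\fq$ and contains all the $f_i$. Hence $\rho_\Sigma(P)=\fq$, and the claim follows.

Now suppose that a point of $\mathbb P_T$ projects into $\rho_\Sigma(\supp X)$ for every $\Sigma$. The fibres of the $\rho_\Sigma$ over these projections meet $\supp X$ in a filtered family of non-empty sets, which are closed in the constructible topology. By compactness they have a common point. So $\rho(\supp X)$ is the intersection of the preimages of the closed sets $\rho_\Sigma(\supp X)$.

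(2) The map is defined on a finite disjoint union, and is closed by Proposition~\ref{prop:strata} and Lemma~\ref{lem:fibres}. If $p=0$, or if $p$ does not divide $[N_G(T):T]$, then every $p$-toral subgroup is subconjugate to $T$ by (S3). So the map is surjective by Theorem~\ref{thm:A}.

A closed surjection is a quotient map, and a subset of its target is closed under specialization if and only if its preimage is. Our map is also a quotient map for the constructible topologies, since these are compact Hausdorff. Supports of tt-ideals and of objects are characterized in these terms.
\end{proof}

Thus the supports of objects of $\K(T;\Z)$ are exactly the subsets cut out by finitely many homogeneous equations in the $a_\chi$ and $u_\chi$. Together with Theorems~\ref{thm:B} and~\ref{thm:C}, this classifies the tt-ideals of $\K(G;\Z)$.

\begin{remark}\label{rem:explicit}
An elementary abelian $p$-group $E$ embeds in a torus $T$. The induced map $\Spc\K(E;\F_p)\to\Spc\K(T;\Z)$ is injective and closed. So the last inclusion in Theorem~\ref{thm:C} can be tested in $\mathbb P_T$. It holds if and only if the point attached to $(K'/K,L'/K,\fp')$ lies in the closure of the point with coordinates $[c_1(\chi):1]$ at $\fp$.
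\end{remark}

\begin{example}[The circle group]
Let $G=\mathbb T$ and $p>0$. The $p$-toral subgroups are the groups $C_{p^n}$ and their limit $\mathbb T$. The spectrum of $\K(\mathbb T;\F_p)$ has the following points:
\begin{itemize}
\item $m_n$ with $K=L=C_{p^n}$, for $n\ge0$;
\item $\eta_n$ with $K=C_{p^n}$ and $L=C_{p^{n+1}}$, for $n\ge0$;
\item $m_\infty$ with $K=L=\mathbb T$.
\end{itemize}
The proper specializations form an infinite zigzag, from which $m_\infty$ is detached:
\[
m_0\longleftarrow\eta_0\longrightarrow m_1\longleftarrow\eta_1\longrightarrow m_2\longleftarrow\cdots\qquad m_\infty.
\]
A subset closed under specialization is the support of an object if and only if it is finite and omits $m_\infty$, or is cofinite and contains $m_\infty$. In particular the point $m_\infty$ is closed, but it is not the support of any tt-ideal.

Over $\Z$ there are three more points, of characteristic $0$. Let $\lambda$ be the standard character, and consider the line $[a_{\lambda^j}:u_{\lambda^j}]=[jc:1]$. The three points are $c=0$, $c=\infty$ and the generic point. At every prime $p$, the first specializes to $m_0$ and the second to $m_\infty$. The generic point is dense. One reaches $\eta_n$ by giving $c$ the $p$-adic valuation $-n$, and $m_n$ by giving it a valuation strictly between $-n$ and $-n+1$.
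\end{example}

\appendix
\section{Geometric fixed points under a torus}

We prove Proposition~\ref{prop:frattini}(1). Let $k=\F_p$ with $p>0$, let $L$ be $p$-toral, and write $T=L_0$. Let $\mathcal G$ be the family of subgroups which do not contain $T$. The map in question is
\[
\HH k_{L/T}\simeq(\HH k_L)^T\longrightarrow(\widetilde E\mathcal G\wedge\HH k_L)^T=\Phi^T\HH k_L.
\]
Every open subgroup of $L$ is again $p$-toral with identity component $T$. It therefore suffices to prove the following.

\begin{lemma}
We have $\pi_*^L(E\mathcal G_+\wedge\HH k)=0$.
\end{lemma}

\begin{proof}
Let $C_n\subseteq T$ be the subgroup of elements of order dividing $p^n$. It is finite and normal in $L$. For an $L$-CW complex $X$ put
\[
h_*(X)=\colim_n\pi_*^L((X/C_n)_+\wedge\HH k).
\]
This is a homology theory. If $K\in\mathcal G$ then $KC_n\in\mathcal G$, by comparing dimensions. So the mapping telescope of the spaces $E\mathcal G/C_n$ has isotropy in $\mathcal G$, and hence maps to $E\mathcal G$. The composite self-map of $E\mathcal G$ is homotopic to the identity. Thus the group in the lemma is a retract of $h_*(E\mathcal G)$. It is now enough to show that $h_*(L/K)=0$ for $K\in\mathcal G$.

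Put $K_n=KC_n$, so that $(L/K)/C_n=L/K_n$. The tangent representation of $L/K_n$ is $\tau=\operatorname{Lie}(T)/\operatorname{Lie}(K)$. The Wirthm\"uller isomorphism identifies the transition maps in $h_*(L/K)$ with the finite index transfers
\[
\pi_*^{K_n}(S^\tau\wedge\HH k)\longrightarrow\pi_*^{K_{n+1}}(S^\tau\wedge\HH k).
\]

The torus $T$ acts trivially on $\tau$. So $\tau$ is inflated from $Q=KT/T$, which is a quotient of every $K_n$. Since inflation is fully faithful, both groups above are identified with $\pi_*^Q(S^\tau\wedge\HH k_Q)$, and restriction from $K_{n+1}$ to $K_n$ is an isomorphism. Restriction followed by transfer is multiplication by the index $[K_{n+1}:K_n]$, because $\pi_0^{K_{n+1}}\HH k=k$.

This index is a power of $p$. It is larger than $1$ for infinitely many $n$, because the union of the $C_n$ has infinite image in the non-trivial torus $T/(K\cap T)$. So infinitely many transition maps are zero, and $h_*(L/K)=0$.
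\end{proof}

\end{document}
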